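\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newcommand{\Neg}{\mathrm{Neg}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ch}[3]{\langle\, #1 \mid #2 \,\rangle_{#3}}
\newcommand{\aW}{\mathsf{W}}\newcommand{\aE}{\mathsf{E}}
\newcommand{\aL}{\mathsf{L}}\newcommand{\aS}{\mathsf{S}}
\newcommand{\aG}{\mathsf{G}}\newcommand{\aR}{\mathsf{R}}

\title{Two-Agent Concurrent Reachability Games Need Not Have Equilibria,\\ and Realizability Is $\Sigma^1_1$-Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Probabilistic concurrent games with reachability goals are a basic model of multi-agent systems. With a finite horizon they always have a subgame-perfect equilibrium. With an infinite horizon it has been a long-standing open problem whether every two-agent game has even a Nash equilibrium. We show that the answer is no, by constructing a game with two agents and sixteen states in which no profile of randomized, history-dependent strategies is a Nash equilibrium. We then determine the complexity of the realizability problem, which asks whether an equilibrium exists. For both Nash and subgame-perfect equilibria it is $\Sigma^1_1$-complete, already for two agents. In particular, some games have equilibria although none of them is computable, or even hyperarithmetical.
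\end{abstract}

\section{Introduction}

The formal analysis of a multi-agent system is organized around two questions. \emph{Verification} asks whether a given strategy profile is an equilibrium, and \emph{realizability} asks whether any equilibrium exists. Rajasekaran and Vardi~\cite{RV26} study verification in probabilistic concurrent games with reachability goals and a finite horizon, where backward induction makes realizability trivial. They point out that very little is known about realizability once the horizon is removed. It is open whether a Nash equilibrium always exists, even for two agents; an example proposed in~\cite{CMJ04} was found to be flawed in~\cite{BMS14}. The existence of subgame-perfect equilibria and the complexity of realizability are open too. Bouyer, Markey and Stan~\cite{BMS16} also single out the two-agent case as open.

The difficulty comes from the goals. Two-player games without equilibria are classical when terminal rewards may have either sign~\cite{Eve57,FTV96}, and this fact is occasionally cited as a statement about reachability~\cite{AMS26}. To our knowledge, however, those examples rely on an agent who prefers an endless play to some terminal outcome. With reachability goals an endless play that misses the goals is the worst outcome for everyone. The same obstacle limits the known undecidability results. Deciding the existence of an equilibrium with \emph{constrained} payoffs is undecidable~\cite{UW11b,BMS14}, but the constraint was removed by attaching a game without equilibria, and this used negative rewards~\cite{UW11a,BMS14}.

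The closest earlier work is Solan's analysis~\cite{Sol01} of a three-player quitting game with non-negative rewards, where a small bonus for quitting simultaneously destroys a cyclic equilibrium. As far as we can tell, non-existence for three agents can be read off from that analysis. We borrow the bonus, but the cycle in that game needs three players.

We settle the open questions in the model of~\cite{RV26,BMS16}, in which strategies observe the sequence of states. Theorem~\ref{thm:main} gives a two-agent game with reachability goals and no Nash equilibrium, hence no subgame-perfect equilibrium. Theorem~\ref{thm:complete} shows that both realizability problems are $\Sigma^1_1$-complete for two agents. They are therefore much harder than the halting problem, and lie outside the arithmetical hierarchy.

Three standard ideas appear along the way. We describe equilibria by their continuation payoffs, as in~\cite{APS90}. We compute with payoffs through matching-pennies gadgets, in the spirit of~\cite{DGP09}. We obtain $\Sigma^1_1$-hardness from unbounded nondeterminism, as in~\cite{Har86}.

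\section{Preliminaries}

We write $t^+=\max(t,0)$ and $t^-=\max(-t,0)$, let $e_1,e_2$ be the unit vectors of $\mathbb R^2$, and set $\sup\emptyset=0$.

\begin{defi}
A \emph{concurrent game} consists of a finite set $V$ of states, an initial state, a finite action set $A_i$ and a \emph{reachability goal} $G_i\subseteq V$ for each Agent $i$, and a transition function mapping each state and tuple of actions to a distribution over $V$ with dyadic probabilities. Plays are infinite. A \emph{strategy} for Agent $i$ is an arbitrary function from $V^+$ to distributions over $A_i$. The payoff of Agent $i$ is the probability of visiting $G_i$.
\end{defi}

\begin{defi}
A strategy profile is a \emph{Nash equilibrium} if no agent can raise its payoff by changing only its own strategy. It is a \emph{subgame-perfect equilibrium} if it induces a Nash equilibrium after every history. The \emph{realizability problem} for either concept asks whether a given game has such an equilibrium.
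\end{defi}

We let the available actions depend on the state, which can be simulated by duplicating actions. All games that we construct have two agents and four absorbing \emph{sinks}, one for each subset of the agents. The goal $G_i$ consists of the two sinks whose subset contains $i$.

\subsection{Entries and Values}

Fix a large power of two $M$ and put $\eps=1/(2M)$. The \emph{score} of a play for Agent $i$ is $2M$ if it visits $G_i$ and $-2M$ otherwise. Maximizing the expected score is the same as maximizing the payoff.

We specify a non-sink state by giving, for each pair of actions, an \emph{entry}
\[
\textstyle\sum_t p_t[t]+c ,
\]
where $t$ ranges over non-sink states, the $p_t\ge0$ are dyadic, and $c\in\mathbb R^2$ is dyadic. Put $q=1-\sum_tp_t$. The entry is \emph{admissible} if $q=0$ and $c=0$, or if $q\ge\frac18$ and $|c_1|,|c_2|\le M/4$. An admissible entry is implemented by moving to $t$ with probability $p_t$, and dividing the remaining mass $q$ among the sinks so that $G_i$ receives $(c_i+2Mq)/(4M)\in[0,q]$. The sinks then contribute exactly $c$ to the expected score.

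Given a profile $\pi$ and a history $h$ ending in a non-sink state, the \emph{value} $\val(h)\in[-2M,2M]^2$ is the expected score when $\pi$ is followed from $h$ on. We call $h$ \emph{live} if it has positive probability under $\pi$. The \emph{stage game} at $h$ is the bimatrix game obtained from the entries by substituting $\val(ht)$ for $[t]$.

\begin{lem}\label{lem:oneshot}
\begin{enumerate}
\item If $\pi$ is a Nash equilibrium and $h$ is live, then $\pi(h)$ is an equilibrium of the stage game at $h$, with payoff $\val(h)$.
\item Assign a vector $u(h)\in[-2M,2M]^2$ to each history ending in a non-sink state. Suppose that each $\pi(h)$ is an equilibrium, with payoff $u(h)$, of the game obtained by substituting $u(ht)$ for $[t]$. Suppose also that from every history $\pi$ reaches a sink almost surely. Then $\pi$ is subgame-perfect.
\end{enumerate}
\end{lem}
\begin{proof}
For (1), consider deviations at $h$ only. For (2), stop the play $N$ steps after $h$, and pay the score if a sink has been reached and $u$ otherwise. Under $\pi$ the expectation is $u(h)$, so $\val(h)=u(h)$ by bounded convergence. Under a deviation of Agent $i$, the $i$-th coordinate of the expectation is at most $u_i(h)$. Since $u_i\ge-2M$, letting $N\to\infty$ bounds the expected score of the deviation by $u_i(h)$.
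\end{proof}

\subsection{Gates}

A \emph{gate} is a bimatrix game with entries $pu+c$, where $p>0$ and $u\in\mathbb R^2$ is its \emph{input}. An \emph{output} of the gate is the payoff of any of its equilibria. Gates can be multiplied by positive constants. They can also be added: each agent picks an action in each summand, and the entries are summed. Payoffs in a sum depend only on the marginal distributions, so its outputs are exactly the sums of outputs of the summands.

We use two basic gates. In $\ch{u+c}{2u+c'}{i}$, Agent $i$ picks one of the two displayed entries and the other agent does nothing. In $\Neg_i$, the other Agent $j$ picks $\tau\in\{-1,1\}$, while Agent $i$ picks between
\[
u+\tau(64e_i+e_j)\qquad\text{and}\qquad 3u+\tau(128e_i-e_j).
\]

\begin{lem}\label{lem:neg}
If $|u_i|<32$, the only output of $\Neg_i$ is $-u_ie_i+2u_je_j$. By picking $\tau$ uniformly, Agent $j$ secures at least $-3|u_j|$.
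\end{lem}
\begin{proof}
Let $t$ be the mean of $\tau$. Agent $i$ gains $2u_i+64t$ by picking the second entry instead of the first. If the first has probability above $\frac12$, then $t=1$ and Agent $i$ prefers the second. If it has probability below $\frac12$, then $t=-1$ and Agent $i$ prefers the first. So both have probability $\frac12$ and $t=-u_i/32$, which gives the output. The last claim is immediate.
\end{proof}

Whenever we compute an output of $\Neg_i$ below, the condition $|u_i|<32$ holds.

\section{A Two-Agent Game without Equilibria}\label{sec:example}

\subsection{Outline}

The non-sink states form one cycle. Two of them, the \emph{hole} $H$ and the \emph{gap} $\Gamma$, are \emph{rooms} in which the agents can wait forever. The other ten form two chains of gates. Values are computed backwards along the cycle, so we think of a value at $H$ as being produced from later values at $H$.

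Call a vector $x$ \emph{good} if $x_1<0<x_2$. A trip around the cycle turns good values into much smaller good values, which drives them towards $(0,0)$. But $(0,0)$ is not an equilibrium value at $H$. In that limit only Agent~2 can leave the room, and Agent~1 must then receive a strictly positive amount. The chains detect such a value and reset it to a good one. So all values should be good, and each should be much smaller than some later one. This is impossible because values are bounded.

The obstacle is that an indifferent agent can randomize. A gate that passes on values with $x_1<0$ and resets those with $x_1>0$ can do anything in between when $x_1=0$. The intermediate outputs could return to the boundary of the good quadrant and sustain an equilibrium there. The gap prevents this. It sends intermediate inputs either to good values or to values that the next chain maps to exactly $(0,0)$. The remaining boundary values shrink on every trip, and so cannot occur.

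\subsection{Game Construction}

The initial state is $H$, and the cycle is
\[
H\to\Sigma_4\to\Sigma_3\to\Sigma_2\to\Sigma_1\to\Sigma_0\to\Gamma\to\Pi_4\to\Pi_3\to\Pi_2\to\Pi_1\to\Pi_0\to H .
\]
The input $u$ of each gate is $[t]$, where $t$ is the next state of the cycle. The chains are
\begin{align*}
\Sigma_0&=\eps u, & \Pi_0&=\eps u,\\
\Sigma_1&=\Neg_2+\ch{u+(4,0)}{2u}{2}, & \Pi_1&=\ch{u}{2u-(0,4)}{1},\\
\Sigma_2&=\Neg_2, & \Pi_2&=\Neg_2+\ch{u-(11,1)}{2u}{2},\\
\Sigma_3&=2\Neg_1+\ch{u}{2u}{1}, & \Pi_3&=\Neg_2,\\
\Sigma_4&=\tfrac1{16}\Neg_1, & \Pi_4&=\ch{u-(9,1)}{2u}{1}.
\end{align*}

In a room $T\in\{H,\Gamma\}$, Agent~1 waits ($\aW$) or exits ($\aE$). Agent~2 waits ($\aL$), exits selfishly ($\aS$), or exits generously ($\aG$). In $\Gamma$ only, Agent~2 has a second waiting action $\aR$. Each entry is $\frac12[T]$ plus one half of the corresponding cell below.
\[
\begin{array}{c|cccc}
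 & \aL & \aS & \aG & \aR\\ \hline
\aW & [T] & (b_S,s) & (b_G,g) & [T]\\
\aE & \tfrac12[T]+X & X+(8,0) & X+(-1,64) & (-4,-3)
\end{array}
\]
Here $X$ is a gate. Each of the actions $\aE,\aL,\aS,\aG$ comes together with an action in $X$, which matters only in the cells containing $X$.

The input of $H$ is $z=[\Sigma_4]$, and its parameters are
\[
(b_S,s)=z+(-5,0),\qquad (b_G,g)=2z+(7,0),\qquad X=X_H=\eta\,\Neg_2 .
\]
The input of $\Gamma$ is $v=[\Pi_4]$, and its parameters are
\begin{gather*}
(b_S,s)=(-5,-20),\qquad (b_G,g)=16v+(512,-32),\\
X=X_\Gamma=\eta\bigl(4\Neg_2+\ch{u}{2u}{2}+\ch{u+(-17,3)}{2u}{1}\bigr).
\end{gather*}

Under any profile the values at $\Sigma_0$ and $\Pi_0$ lie in $[-1,1]^2$. With Section~\ref{sec:complexity} in mind we use only the bound $[-2,2]^2$. The inputs of the rooms, live or not, are then bounded by a constant independent of $M$. We fix a power of two $\eta\le2^{-8}$ so small that all entries of $X_H$ and $X_\Gamma$ lie in $[-1,1]^2$ on such inputs.

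Some coefficients exceed $1$, which we repair by a change of units. Let the states $\Sigma_j$ and $\Pi_j$ hold $64^{5-j}$ times the values described above. This multiplies their constants by $64^{5-j}$. Every coefficient of a $[\Sigma_j]$ or $[\Pi_j]$, which was at most $8$, is divided by $64$. The entries of $\Sigma_0$ and $\Pi_0$ get the coefficient $64^5\eps$. For $M$ large, all entries are now admissible. Stage-game equilibria are unaffected, so we continue to use the original units. This defines a game $\mathbb G_0$ with twelve non-sink states and four sinks.

For the rest of this section, suppose that $\pi$ is a Nash equilibrium of $\mathbb G_0$. An \emph{$H$-value} is the value of a live history ending in $H$, and likewise for $\Gamma$. An input of a room is \emph{live} if the corresponding history ending in $\Sigma_4$ or $\Pi_4$ is live. All coefficients in the chains are positive. So by Lemma~\ref{lem:oneshot}, every live input of $H$ is an output of the chain $\Sigma$ on some $\Gamma$-value, and every live input of $\Gamma$ is an output of the chain $\Pi$ on some $H$-value.

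\subsection{The Two Chains}

\begin{lem}\label{lem:sigma}
Let $z$ be an output of $\Sigma$ on $y\in[-2M,2M]^2$. Then $-\eps|y_i|\le z_i\le0$ for $i=1,2$. Moreover:
\begin{enumerate}
\item $z_2<0$ if and only if $y_2>0$;
\item $z_1<0$ if $y_1<0<y_2$, and only if $y_1<0\le y_2$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $u=\eps y$. The gate $\Sigma_1$ outputs $(m,u_2^+)$ with $m=(4-f)u_1+4f$, where $f$ is the probability that Agent~2 picks $u+(4,0)$. Thus $f=0$ if $u_2>0$ and $f=1$ if $u_2<0$. Next, $\Sigma_2$ outputs $(2m,-u_2^+)$, and $\Sigma_3$ outputs $(2m^-,-ru_2^+)$ for some $r\in[5,6]$. Hence $z=-\frac18(m^-,ru_2^+)$. Finally, $m\ge4u_1$, with equality if $u_2>0$, and $m>0$ if $u_2<0$.
\end{proof}

\begin{lem}\label{lem:pi}
Let $v$ be an output of $\Pi$ on $x\in[-2M,2M]^2$ with $x_2\ge0$. Let $a$ be an output of $X_\Gamma$ on $v$, and let $g=16v_2-32$. Then $-31\le v_1\le0$, $|v_2|\le2$ and $a_1\le0\le a_2$. Moreover:
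\begin{enumerate}
\item if $x_1<0$, then $\eps x_1\le a_1<0$, $a_2=2\eta\eps x_2$ and $g\le-32$;
\item if $x_1>0$, then $a_1<0<a_2$ and $g=-32$;
\item if $x_1=0$, then either $a_1=0$ and $a_2\le\eps x_2$, or $a_1<0$ and $g=0$, or $a_1<0<a_2$.
\end{enumerate}
\end{lem}
\begin{proof}
For $|v_2|\le2$, the outputs of $X_\Gamma$ satisfy
\[
a_1/\eta=rv_1+\max(v_1-17,2v_1),\qquad a_2/\eta=v_2^-+f'(3-v_2),
\]
where $r\in[9,10]$, $f'=0$ if $v_1>-17$, and $f'=1$ if $v_1<-17$. Let $u=\eps x$, and let $p$ and $q$ be the outputs of $\Pi_1$ and $\Pi_3$. Then
\[
q=\bigl(2(4-f)p_1-22f,\ \min(-p_2,1)\bigr),
\]
where $f=0$ if $p_2>-1$ and $f=1$ if $p_2<-1$. At $\Pi_4$, Agent~1 picks $2q$ if $q_1>-9$ and $q-(9,1)$ if $q_1<-9$.

If $x_1<0$, then $p=u$, $q=(8u_1,-u_2)$ and $v=(16u_1,-2u_2)$. Since $v_1\ge-16$ and $192\eta\le1$, this gives (1).

If $x_1>0$, then $p=2u-(0,4)$, $q=(12u_1-22,1)$ and $v=(12u_1-31,0)$. This gives (2).

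If $x_1=0$, then $p_1=0$ and $p_2\le u_2$. When $f=0$ we get $v_1=0$ and $-2u_2\le v_2\le2$, the first alternative of (3). When $f>0$ we get $q=(-22f,1)$. If Agent~1 picks $2q$ with probability $1$, then $-18\le v_1<0$ and $v_2=2$, the second alternative. Otherwise $q_1\le-9$, so $-31\le v_1\le-18$ and $0\le v_2\le2$, the third.
\end{proof}

\subsection{Behavior Common to Both Rooms}

Fix a room $T$. Throughout this subsection we assume that, on live inputs,
\begin{equation}\label{eq:A}
b_S\le-5,\quad b_G\ge5,\quad s\le0,\quad g\le0,\quad s-g\le64,\quad a_1\le0\le a_2\ \text{ for all outputs $a$ of $X$}.
\end{equation}
For $H$ this follows from Lemmas~\ref{lem:neg} and~\ref{lem:sigma}. For $\Gamma$ it will follow from Lemma~\ref{lem:pi} once we know that all $H$-values have $x_2\ge0$.

A \emph{stage} is a live history $h$ ending in $T$. Every entry returns to $T$ with probability at least $\frac12$, so $h,hT,hTT,\dots$ are all stages. We call this sequence the \emph{run} from $h$. At a stage $h$ we write $x=\val(h)$ and $w=\val(hT)$, and we call $x_2$ its \emph{level}. Let $\alpha$ be the probability of $\aE$. Let $\lambda,\sigma,\gamma,\rho$ be the probabilities of $\aL,\aS,\aG,\aR$, and put $\beta=\sigma+\gamma$. In $H$ we have $\rho=0$.

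Let $a_1$ be the best payoff of Agent~1 in $X$ against the action of Agent~2 conditioned on not playing $\aR$. Let $a_2$ be the best payoff of Agent~2 in $X$ against the action of Agent~1 conditioned on $\aE$. If the conditioning event is null, take $a_i=0$. In all cases $|a_i|\le1$. In the table, the actions yield
\begin{align*}
\aW&:\ (1-\beta)w_1+\sigma b_S+\gamma b_G, & \aL&:\ (1-\tfrac\alpha2)w_2+\alpha a_2,\\
\aE&:\ \tfrac\lambda2w_1+(1-\rho)a_1+8\sigma-\gamma-4\rho, & \aS&:\ (1-\alpha)s+\alpha a_2,\\
& & \aG&:\ (1-\alpha)g+\alpha(a_2+64),\\
& & \aR&:\ (1-\alpha)w_2-3\alpha .
\end{align*}
Let $\tilde x_i$ be the largest of the expressions available to Agent $i$. Every action in use attains it, and $x=\frac12(w+\tilde x)$.

A stage is \emph{idle} if $\alpha=\beta=0$, and then $x=w$. It has \emph{type 1} if $\alpha>0=\sigma$, and \emph{type 2} if $\alpha=0<\beta$.

\begin{lem}\label{lem:basic}
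The following hold at every stage.
\begin{enumerate}
\item $x_1>-4$, and $\sum(\alpha+\beta)=\infty$ along the run.
\item $\alpha<1$. If $\gamma>0$ or $\alpha>0$, the input is live. If $\alpha>0$, then $a$ is an output of $X$.
\item $x_1=w_1+\frac\sigma2(b_S-w_1)+\frac\gamma2(b_G-w_1)$.
\item $x_2\ge(1-\frac\alpha4)w_2+\frac\alpha2a_2$, with equality if $\lambda>0$.
\item At a stage of type 1, $\lambda>0$ and $x_1\le\frac12w_1\le a_1\le0$.
\item If $\sigma>0$, then $\alpha\le\frac12$ and $w_2\le\frac12s$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The action $\aE$ yields at least $\lambda(\frac12w_1-1)-2\beta-4\rho$. Let $m$ be the infimum of $x_1$ over all stages. If $m<-4$, then $\tilde x_1\ge m':=\min(\frac12m-1,-4)>m$. So $x_1\ge\frac12(m+m')$ at all stages, contradicting the choice of $m$. Hence $x_1\ge-4$.

If $\sum(\alpha+\beta)$ were finite, the probability of staying in $T$ forever would tend to $1$ along the run. Then $x_1$ would tend to $-2M$, which is impossible.

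Now suppose $x_1=-4$. The bound on $\aE$ forces $w_1=-4$ and $\rho=1$, and so the same holds along the whole run. The play then leaves almost surely through $(\aE,\aR)$, so all levels on the run equal $-3$. But at a stage with $\alpha>0$, the action $\aL$ yields at least $-3+\frac\alpha2$, while $\aR$ yields $-3$. This is a contradiction.

(2) Conditioned on any way of leaving the room that has positive probability, Agent~2 expects a score of at most $65$. Hence $w_2\le65$. If $\alpha=1$, the only best reply is therefore $\aG$. The input is then live, and $\aW$ yields $b_G\ge5$ while $\aE$ yields at most $0$. So $\alpha<1$, and $\gamma>0$ makes the input live.

If $\alpha>0$, then $\rho<1$, since against $\aR$ the action $\aW$ yields $w_1>-4$. So a cell containing $X$ is played, the input is live, and both agents play best replies in $X$.

Items (3) and (4) follow from the expressions for $\aW$, which is in use, and for $\aL$.

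(5) Agent~1 is indifferent between $\aW$ and $\aE$, which reads
\begin{equation}\label{eq:indiff}
\lambda(\tfrac12w_1-a_1)+\gamma(b_G+1-a_1)+\rho(w_1+4)=0 .
\end{equation}
The coefficients of $\gamma$ and $\rho$ are positive, so $\lambda>0$ and $\frac12w_1\le a_1\le0$. Then $\aE$ yields at most $0$, so $x_1\le\frac12w_1$.

(6) Comparing $\aS$ with $\aG$ gives $(1-\alpha)(s-g)\ge64\alpha$, so $\alpha\le\frac12$. Comparing $\aS$ with $\aL$ gives $(1-\frac\alpha2)w_2\le(1-\alpha)s$. Here $s\le0$, because $s$ is constant in $\Gamma$ and the input is live in $H$.
\end{proof}

\begin{lem}\label{lem:negative}
On a run that starts at a negative level, the levels are non-increasing, $\sum\alpha<\infty$, and $\gamma>0$ at infinitely many stages.
\end{lem}
\begin{proof}
If $x_2<0$, Lemma~\ref{lem:basic}(4) gives $w_2<0$ and $x_2-w_2\ge\frac\alpha4|w_2|$. Values are bounded, so the first two claims follow. If eventually $\gamma=0$, then eventually $x_1-w_1\le-\frac\sigma2$ by Lemma~\ref{lem:basic}(1,3). Hence $\sum\beta<\infty$, contradicting Lemma~\ref{lem:basic}(1).
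\end{proof}

\begin{lem}\label{lem:nonneg}
Consider a run on which all levels are non-negative.
\begin{enumerate}
\item Every stage is idle, of type 1, or of type 2. At a stage of type 2 we have $x_2=w_2=0$, and also $s=0$ if $\sigma>0$ and $g=0$ if $\gamma>0$. At every stage,
\begin{equation}\label{eq:avg}
x_2=(1-\tfrac\alpha4)w_2+\tfrac\alpha4\cdot2a_2 .
\end{equation}
\item Suppose that the first value $x$ of the run has $x_2>0$. Then $x_1\le0$ and $x_2\le2\sup a_2$, where the supremum is over the stages of type 1 with positive level. If $x_1=0$, then $a_1=0$ at all these stages.
\end{enumerate}
\end{lem}
\begin{proof}
(1) If $\alpha,\sigma>0$, comparing $\aS$ with $\aG$ gives $s>g$, and Lemma~\ref{lem:basic}(6) gives $s=0$. Neither room allows $s=0>g$. At a stage of type 2, an exit in use yields $s\le0$ or $g\le0$, and it yields at least $w_2\ge0$. This gives the claims about type 2. Equation~\eqref{eq:avg} follows from Lemma~\ref{lem:basic}(4,5) for type 1, and from $x_2=w_2$ otherwise.

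(2) By~\eqref{eq:avg}, once the level is $0$ it stays $0$. Consider a stage with positive level. Its value is also the value of the next non-idle stage, which must have type 1. By Lemma~\ref{lem:basic}(5), $x_1\le0$ there, and $x_1=0$ forces $w_1=a_1=0$. By induction this proves the claims about $x_1$ and $a_1$.

If the level never reaches $0$, then $\sigma=0$ and $x_1-w_1\ge\frac52\gamma$ throughout. So $\sum\beta<\infty$, and therefore $\sum\alpha=\infty$. Whether or not the level reaches $0$, unrolling~\eqref{eq:avg} now writes $x_2$ as an average of $0$ and the numbers $2a_2$.
\end{proof}

\subsection{The Hole}

Let $\mathcal Z$ be the set of live inputs of $H$, and let $\zeta=\sup\{|z_1| : z\in\mathcal Z,\ z_2=0\}\le1$. The only output of $X_H$ on $z\in\mathcal Z$ is $a=(2\eta z_1,-\eta z_2)$.

\begin{lem}\label{lem:hole}
Let $x$ be an $H$-value.
\begin{enumerate}
\item $x_2\ge0$, and if $x_2>0$ then $x_1\le0$.
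\item $x_2\le2\sup\{|z_2|:z\in\mathcal Z\}$. If $x_1=0$, the supremum may be restricted to $z_1=0$.
\item If $x_2=0$, then some $z\in\mathcal Z$ has $z_2=0$, and $x_1\ge-2\zeta$. If moreover $\zeta=0$, then $x_1>0$.
\end{enumerate}
\end{lem}
\begin{proof}
Suppose that a run starts at a negative level. By Lemma~\ref{lem:negative}, the levels converge to a negative limit, and so does $\tilde x_2=2x_2-w_2$. Also $\alpha\to0$. At each of the infinitely many stages with $\gamma>0$, comparing $\aG$ with $\aS$ and using $g=2s$ gives $(1-\alpha)|s|\le64\alpha$. So $\tilde x_2\ge-64\alpha$ there, a contradiction. Hence all levels are non-negative, and Lemma~\ref{lem:nonneg} gives (1) and (2).

For (3), the whole run has level $0$. A stage of type 1 would have $a_2=0$ by~\eqref{eq:avg}, hence $z_2=g=0$. Then $\aG$ would yield $64\alpha>0$ while $\aL$ yields $0$, contradicting $\lambda>0$. So all non-idle stages have type 2 and $z_2=0$, and there are such stages.

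At such a stage, let Agent~1 play $\aW$ and $\aE$ with equal probability, picking $\tau$ uniformly in $X_H$. By Lemma~\ref{lem:neg}, and since $b_S\ge-6$ and $b_G\ge5$, this shows
\[
\tilde x_1\ \ge\ \tfrac34(1-\beta)w_1-\tfrac12\zeta+\sigma+2\gamma\ \ge\ (1-\beta)\bigl(\tfrac34w_1-\tfrac12\zeta\bigr)+\tfrac12\beta .
\]
Let $m$ be the infimum of $x_1$ over all $H$-values of level $0$. Each of them is the value of a stage of type 2. If $m<-2\zeta$, then $\tilde x_1\ge\min(\frac34m-\frac12\zeta,\frac12)>m$ at all these stages, which contradicts the choice of $m$ as before. So $m\ge-2\zeta$. If $\zeta=0$, we get $w_1\ge0$ and $\tilde x_1\ge\frac12\beta>0$.
\end{proof}

\subsection{The Gap}

By Lemmas~\ref{lem:hole}(1) and~\ref{lem:pi}, assumption~\eqref{eq:A} holds for $\Gamma$, with $b_G\le512$. The next lemma is the purpose of the action $\aR$. It says that a run cannot pass between negative and non-negative levels.

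\begin{lem}\label{lem:dichotomy}
On a run of $\Gamma$, either all levels are negative or all are non-negative.
\end{lem}
\begin{proof}
We use two observations. First, if $\sigma>0$, then Lemma~\ref{lem:basic}(6) gives $w_2\le-10$ and $\tilde x_2\le-10+\frac12$, so $x_2<-9$. Second, at a stage of type 1 we have $w_1\le0$ and $\lambda>0$, and comparing $\aL$ with $\aR$ gives $w_2\ge-6-2a_2\ge-8$.

We claim that no $\Gamma$-value lies in $D=\{x: x_1\le0,\ -9<x_2<0\}$. Suppose $x\in D$. Then $\sigma=0$ by the first observation, $w_1\le0$ by Lemma~\ref{lem:basic}(3), and $w_2<0$ by Lemma~\ref{lem:negative}. Suppose that $w_2\le-9$. Then $\alpha=0$ by the second observation. If $\gamma<1$, a waiting action is in use and $x_2=w_2\le-9$. If $\gamma=1$, then $x_1=\frac12(w_1+b_G)>0$. Both contradict $x\in D$, so $w\in D$.

Thus the whole run stays in $D$, and $x_1-w_1\ge\frac52\beta$ throughout. So $\sum\beta<\infty$, while $\sum\alpha<\infty$ by Lemma~\ref{lem:negative}. This contradicts Lemma~\ref{lem:basic}(1) and proves the claim.

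By Lemma~\ref{lem:negative}, it remains to exclude a stage with $x_2\ge0>w_2$. Such a stage has $\sigma=0$. If $\alpha>0$, the second observation puts $w$ in $D$. If $\alpha=0$, then $\tilde x_2$ equals $w_2$ or $g\le0$, so $x_2<0$. Both are impossible.
\end{proof}

Let $\mathcal A$ be the set of pairs $(a,g)$, where $a$ is an output of $X_\Gamma$ on a live input $v$ of $\Gamma$ and $g=16v_2-32$. The suprema in the next lemma range over $\mathcal A$.

\begin{lem}\label{lem:gap}
Let $y$ be a $\Gamma$-value.
\begin{enumerate}
\item If $y_2>0$, then $y_1\le0$ and $y_2\le2\sup a_2$. If also $y_1=0$, then $y_2\le2\sup\{a_2:a_1=0\}$.
\item If $y_1<0=y_2$, then $|y_1|\le2\sup\{|a_1|:a_2=0,\ g<0\}$.
\item If all $(a,g)\in\mathcal A$ satisfy $a_1<0<a_2$ and $g\le-32$, then $y_1<0<y_2$.
\end{enumerate}
\end{lem}
\begin{proof}
Item (1) follows from Lemmas~\ref{lem:dichotomy} and~\ref{lem:nonneg}.

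(2) The run has level $0$ and $\sigma=0$ throughout. By Lemma~\ref{lem:basic}(3), $x_1<0$ implies $w_1\le x_1-\frac52\gamma$. So the first coordinates decrease to a limit, $\sum\beta<\infty$, and there are infinitely many stages of type 1. At these stages $a_2=0$ by~\eqref{eq:avg}, so $\aL$ yields $0$. Comparing with $\aR$ and $\aG$ gives $\rho=0$ and $g<0$. Since $\gamma\to0$, equation~\eqref{eq:indiff} shows that $w_1-2a_1\to0$ along these stages. As $|y_1|\le\lim|w_1|$, the bound follows.

(3) At a stage with $\gamma>0$, comparing $\aG$ with $\aS$ gives $64\alpha\ge12(1-\alpha)$. By Lemma~\ref{lem:negative}, the level therefore cannot be negative. A run at level $0$ has no stage of type 1, because $a_2>0$, and none of type 2, because $s,g<0$. This contradicts Lemma~\ref{lem:basic}(1). So $y_2>0$, and (1) gives $y_1<0$.
\end{proof}

\subsection{Closing the Cycle}

\begin{thm}\label{thm:main}
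The two-agent concurrent game $\mathbb G_0$, in which both agents have reachability goals, has no Nash equilibrium. In particular, it has no subgame-perfect equilibrium.
\end{thm}
\begin{proof}
We continue with the supposed equilibrium $\pi$. Below, $x$ ranges over the $H$-values, and there is at least one. Note that $4\eps^2<1$.

\emph{Step 1: if $x_2=0$, then $x_1>0$.} Let $\mu=\sup\{x_1^-:x_2=0\}$. By Lemma~\ref{lem:pi}, a pair in $\mathcal A$ with $a_2=0$ and $g<0$ either has $a_1=0$ or comes from an $H$-value with $x_1<0=x_2$. So it has $|a_1|\le\eps\mu$.

By Lemma~\ref{lem:sigma}, any $z\in\mathcal Z$ with $z_1<0=z_2$ comes from a $\Gamma$-value with $y_1<0=y_2$. Lemma~\ref{lem:gap}(2) then gives $\zeta\le2\eps^2\mu$, and Lemma~\ref{lem:hole}(3) gives $\mu\le4\eps^2\mu$. Hence $\mu=\zeta=0$, and Lemma~\ref{lem:hole}(3) proves the step.

\emph{Step 2: $x_1\ne0$.} Let $\nu=\sup\{x_2:x_1=0\}$. By Lemma~\ref{lem:pi}, a pair in $\mathcal A$ with $a_1=0$ has $a_2\le\eps\nu$. By Lemmas~\ref{lem:sigma} and~\ref{lem:gap}(1), any $z\in\mathcal Z$ with $z_2<0=z_1$ comes from a $\Gamma$-value with $y_1=0<y_2$, and so has $|z_2|\le2\eps^2\nu$. Lemma~\ref{lem:hole}(2) gives $\nu\le4\eps^2\nu$, so $\nu=0$. Thus $x_1=0$ would imply $x_2=0$, which Step 1 excludes.

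\emph{Step 3: all $H$-values are good.} By Steps 1 and 2, every $H$-value is good or has $x_1>0$. In both cases Lemma~\ref{lem:pi} gives $a_1<0<a_2$ and $g\le-32$. So all $\Gamma$-values are good by Lemma~\ref{lem:gap}(3), and all $z\in\mathcal Z$ have $z_2<0$. By Lemma~\ref{lem:hole}(1,3), every $H$-value has $x_2>0$ and $x_1\le0$. By Step 2 it is good.

\emph{Step 4.} Let $\xi=\sup x_2$, so that $0<\xi\le2M$. By Step 3 and Lemma~\ref{lem:pi}(1), all pairs in $\mathcal A$ have $a_2\le\eps\xi$. Lemmas~\ref{lem:gap}(1), \ref{lem:sigma} and~\ref{lem:hole}(2) then give $\xi\le4\eps^2\xi$, a contradiction.
\end{proof}

\section{The Complexity of Realizability}\label{sec:complexity}

A problem is in $\Sigma^1_1$ if it can be defined by one existential quantifier over functions $\mathbb N\to\mathbb N$, followed by an arithmetical condition.

\subsection{Upper Bound}

\begin{lem}\label{lem:upper}
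For any number of agents, both realizability problems are in $\Sigma^1_1$.
\end{lem}
\begin{proof}
Encode a profile by the binary expansions of its probabilities. The probability of visiting $G_i$ within $N$ steps is a real number computable from the code, and the payoff is its supremum over $N$. By monotone convergence and backward induction, Agent $i$ has a profitable deviation if and only if, for some $N$, some deterministic $N$-step strategy visits $G_i$ within $N$ steps with probability greater than the payoff. Such strategies are finite objects, so being a Nash equilibrium is an arithmetical property of the code. Subgame perfection adds a quantifier over histories.
\end{proof}

\subsection{Lower Bound}

A \emph{guessing machine} has $k$ counters, configurations in $\mathbb N^k$, and finitely many rules. For each counter $i$, a rule does one of three things with the current value $n_i$ and the next value $n_i'$. It may require $n_i'=n_i+d$ for a given $d\in\{-1,0,1\}$, require $(n_i,n_i')=(c,c')$ for given constants, or require nothing. A \emph{computation} is a sequence of configurations that starts at $0$ and in which each consecutive pair satisfies some rule.

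Deciding whether a guessing machine has an infinite computation is $\Sigma^1_1$-hard. Indeed, deciding whether a primitive recursive tree $\mathcal T\subseteq\mathbb N^*$ has an infinite path is $\Sigma^1_1$-complete~\cite[Chapter~16]{Rog67}. A machine can keep its control location in one counter and repeatedly guess the next entry of a path. After each guess it tests membership in $\mathcal T$ by a halting counter program~\cite{Min67}, and blocks if the test fails.

\subsubsection{A High-Level View of the Reduction}

We build a subgame in which the first coordinate of a value is a \emph{label} and the second is a \emph{flag}. Flags are never positive, and a flag of $0$ certifies that the labels below it describe an infinite computation. A counter value $n$ is represented by $2^{-kn}$. Closed constraints cannot exclude the limit $0$, which would represent an infinite guess. A copy of the hole supplies the strict inequality that excludes it. Finally, we attach the subgame to $\mathbb G_0$ so that it has no effect unless flag $0$ is attainable.

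\subsubsection{Game Construction}

There are three kinds of \emph{generators}.
\begin{itemize}
\item In $\mathsf{Bit}$, each agent picks a bit. The entry is $(b,0)$ if both pick $b$, and $(-1,-1)$ otherwise.
\item In $\mathsf{Free}$, Agent~2 picks between the entries $(K,0)$ and $(-K,0)$, for a large integer $K$.
\item $\mathsf{Pos}$ is a copy of the room $H$ with its input replaced by the constant $0$.
\end{itemize}

A \emph{checker} has distinct child states $t_0,\dots,t_r$, where $t_0$ is a copy of $\mathsf{Free}$. It also has finitely many inequalities $\sum_j\theta_j\ell_j\le b$, with dyadic coefficients, on the labels $\ell_j$ of its children. Fix a power of two $p\le1/(4r+4)$, and scale the inequalities so that all $|\theta_j|<p$. Only Agent~1 acts. It may \emph{accept}, with entry $p\sum_j[t_j]$. It may also \emph{object} to any one inequality, with entry
\[
\textstyle\sum_j(p+\theta_j)[t_j]-(b,1).
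\]

The inequalities may mention $\ell=p\sum_j\ell_j$, which we call the checker's own label. We always include the constraints $\ell,\ell_1,\dots,\ell_r\in[0,1]$. For $K$ large, a suitable $\ell_0\in[-K,K]$ makes $\ell$ any number in $[0,1]$.

We can also express a disjunction of linear systems. Add a $\mathsf{Bit}$ child with label $b_m$ for each system $m$, and require $\sum_mb_m=1$. Then relax each inequality of system $m$ by a large multiple of $1-b_m$.

Put $\mathrm{code}(n)=\sum_{i=1}^k2^{-(kn_i+i)}$. The exponents are distinct modulo $k$, so this encoding of configurations is injective. In the variables $\xi_i=2^{-kn_i}$ and $\xi_i'=2^{-kn_i'}$, each rule is a system of linear equations. We use three kinds of checkers, and omit their $\mathsf{Free}$ and $\mathsf{Bit}$ children from the description.
\begin{itemize}
\item $\mathsf{Pow}$ has itself as a child, with label $\ell'$, and a $\mathsf{Pos}$ child, with label $\ell''$. It requires $\ell=\ell''$, and that $\ell=1$ or $\ell=2^{-k}\ell'$.
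\item $\mathsf{Step}$ has itself as a child, with label $\ell'$, and $2k$ copies of $\mathsf{Pow}$, with labels $\xi_i$ and $\xi_i'$. It requires $\ell=\sum_i2^{-i}\xi_i$ and $\ell'=\sum_i2^{-i}\xi_i'$, and that the equations of some rule hold.
\item $\mathsf{Start}$ has the child $\mathsf{Step}$, and requires the label of that child to be $\mathrm{code}(0)$.
\end{itemize}

We connect $\mathsf{Start}$ to $\mathbb G_0$ by a chain $Y_2\to Y_1\to Y_0\to\mathsf{Start}$ of gates:
\[
Y_0=\eps u,\qquad Y_1=\Neg_1+u,\qquad Y_2=\Neg_2+\ch{u}{2u-(1,0)}{2}.
\]
We replace the entry of $\Pi_0$ by $\eps[H]+\eps[Y_2]$. As before we change units, letting $Y_j$ hold $64^{2-j}$ times its value, and choose $M$ large enough to make all entries admissible. The resulting game $\mathbb G$ is computable from the machine.

Suppose that $\mathsf{Start}$ has flag $\varphi\le0$. Then $Y_1$ outputs $(0,3\eps\varphi)$, and $Y_2$ outputs $(-f,0)$. Here $f=0$ if $\varphi<0$, while any $f\in[0,1]$ is possible if $\varphi=0$.

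\subsubsection{Validity of the Reduction}

\begin{lem}\label{lem:sound}
In any Nash equilibrium of $\mathbb G$, some live history ending in $\mathsf{Start}$ has flag $0$, and the labels below it encode an infinite computation.
\end{lem}
\begin{proof}
Consider live histories only. The flags of $\mathsf{Bit}$ and $\mathsf{Free}$ are at most $0$, and a $\mathsf{Bit}$ with flag $0$ has label $0$ or $1$. Lemma~\ref{lem:hole} applies to $\mathsf{Pos}$ with $\mathcal Z=\{0\}$, and shows that its flag is $0$ and its label is positive.

The coefficients in an entry of a checker are positive and sum to at most $\frac12$. So the supremum $F$ of the flags of checkers satisfies $F\le\frac12F^+$, and thus $F\le0$. If a checker has flag $0$, then Agent~1 accepts with probability $1$ and all children have flag $0$. The label is then $\ell$. All inequalities hold, since otherwise an objection would be profitable.

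Take a $\mathsf{Pow}$ with flag $0$, and follow its $\mathsf{Pow}$ children. If the alternative $\ell=1$ never held, its label would be at most $2^{-kn}$ for all $n$. Its label is positive, so it equals $2^{-kn}$ for some $n\in\mathbb N$. Hence a $\mathsf{Step}$ with flag $0$ and its $\mathsf{Step}$ child carry the codes of two configurations related by a rule. Since the encoding is injective, the labels below a $\mathsf{Start}$ with flag $0$ encode an infinite computation.

If all live histories ending in $\mathsf{Start}$ had negative flags, every live value at $Y_2$ would be $(0,0)$. The live values at $\Pi_0$ would then be $\eps$ times $H$-values, as in $\mathbb G_0$. The remaining values at $\Pi_0$ lie in $[-2,2]^2$. So the proof of Theorem~\ref{thm:main} would apply unchanged, and give a contradiction.
\end{proof}

\begin{lem}\label{lem:complete}
If the machine has an infinite computation, then $\mathbb G$ has a subgame-perfect equilibrium.
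\end{lem}
\begin{proof}
We apply Lemma~\ref{lem:oneshot}(2). First we show that $\mathsf{Pos}$ can sustain the value $(t,0)$ for any $t\in(0,1]$. Agent~1 always waits. Agent~2 plays uniformly in $X_H$ and exits with probability $\beta=t/16$, split so that $-5\sigma+7\gamma=\beta t$. All actions of Agent~2 yield $0$. The action $\aW$ yields $t$, and $\aE$ yields at most $\frac12t+8\beta=t$.

The other generators can sustain any label in $\{0,1\}$ and $[-K,K]$, respectively, with flag $0$. A $\mathsf{Pow}$ with label $2^{-kn}$ gives its $\mathsf{Pow}$ child the label $2^{-k(n-1)^+}$. Using the infinite computation, we can therefore label all histories below each visit to $\mathsf{Start}$ so that all inequalities hold and all flags are $0$. Agent~1 accepts at every checker. We give $Y_0$ and $Y_1$ the resulting values, and $Y_2$ the value $(-1,0)$.

Give $H$ the value $(1,0)$, so that $\Pi_0$ has value $(0,0)$. Give $\Gamma$ and all other states of the cycle the value $(0,0)$. This is consistent, because each gate $\Sigma_j$ and $\Pi_j$ with $j\ge1$ has the output $(0,0)$ on input $(0,0)$, and so does $X_\Gamma$.

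In $H$ the input is $0$, and the agents play as in $\mathsf{Pos}$ with $t=1$. In $\Gamma$, let $\alpha=\frac14$ and $\lambda=1$, with an equilibrium played in $X_\Gamma$. Then $\aW$, $\aE$ and $\aL$ yield $0$, while $\aS$, $\aG$ and $\aR$ yield $-15$, $-8$ and $-\frac34$.

Each visit to $H$, $\Gamma$ or $\mathsf{Pos}$ ends almost surely, and every other non-sink state moves to a sink with probability at least $\frac18$. So a sink is reached almost surely from every history.
\end{proof}

Lemmas~\ref{lem:upper}, \ref{lem:sound} and~\ref{lem:complete} give our second main result.

\begin{thm}\label{thm:complete}
For concurrent games with reachability goals, the realizability problems for Nash equilibria and for subgame-perfect equilibria are both $\Sigma^1_1$-complete. This holds already for two agents.
\end{thm}

\begin{cor}
Some two-agent concurrent game with reachability goals has a subgame-perfect equilibrium, but no hyperarithmetical Nash equilibrium.
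\end{cor}
\begin{proof}
By a theorem of Kleene, some primitive recursive tree has an infinite path but no hyperarithmetical one~\cite[Chapter~16]{Rog67}. Apply the reduction to this tree. Values are uniformly arithmetical in the profile. So by Lemma~\ref{lem:sound}, some infinite path is arithmetical in any given Nash equilibrium.
\end{proof}

\section{Concluding Remarks and Future Work}

With a finite horizon, realizability is trivial, and the best known bounds for verification differ between the two equilibrium concepts~\cite{RV26}. With an infinite horizon, Theorems~\ref{thm:main} and~\ref{thm:complete} show that equilibria can fail to exist for two agents, and that realizability has the same very high complexity for both concepts. Searching through finite-state strategies, or even through all computable ones, cannot be a complete method for finding an equilibrium.

Our construction uses the standard assumption of~\cite{RV26,BMS16} that strategies see states but not actions. Different actions lead to the same successor with different probabilities, so deviations go undetected and cannot be punished. We do not know whether two agents who observe each other's actions always have an exact equilibrium. We have also not treated two-agent reachability games with deterministic transitions.

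\end{document}
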